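\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\title{Parallel Sorting and Searching at the Information Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Keywords}
Parallel comparison model, adaptive sorting, dictionaries, distribution-sensitive algorithms, pipelining

\section*{Abstract}
Fredman showed in 1976 that $n$ elements whose order lies in a known family $\Gamma$ can be sorted with $\log|\Gamma|+2n$ comparisons, made one after another. We prove a parallel version of this theorem. Given any prior $\mu$ on orders and any $\e\in(0,1]$, our randomized algorithm sorts every input $\pi$ in $O(\e^{-1}\log n)$ rounds with $(1+\e)\log(1/\mu(\pi))+O(n/\e)$ expected comparisons. For constant $\e$ the number of rounds is optimal.

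It follows that \emph{every} comparison sort can be parallelized to $O(\log n)$ rounds while losing only a constant factor in comparisons on each input. Likewise, every online algorithm for searching a sorted set can serve a batch of any size in $O(\log n)$ rounds. In particular we obtain parallel \emph{dynamic search optimality}: the number of comparisons is within a constant factor of the cost of the best offline binary search tree, plus $O(n)$.

As in Fredman's theorem, other computation is not counted. It takes polynomial time when the prior can be sampled under conditioning, which covers sorting under a partial order.

\section{Introduction}

\textbf{Sorting} and \textbf{searching} by comparisons have tight worst-case bounds, but many inputs are much cheaper than the worst case. \textbf{Distribution-sensitive} algorithms take advantage of features such as few inversions, repeated items, recent accesses or a known partial order (see \cite{survey,splay}). All such guarantees can be put in one form, by giving each input a probability. Logarithms are to base $2$ throughout.

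\begin{defn}[Surprisal]
A \textbf{prior} on a finite set of inputs is a non-negative function $\mu$ with sum at most $1$. The \textbf{surprisal} of an input $x$ is $K_\mu(x)=\log(1/\mu(x))$.
\end{defn}

\begin{defn}[Batch Search]
An instance of \textbf{batch search} consists of $b$ \textbf{items} with hidden values $x=(x_1,\dots,x_b)$, each an $L$-bit integer. A \textbf{question} asks whether $x_i<v$, for an item $i$ and a number $v$ of our choice. The task is to find $x$.
\end{defn}

The sequential situation is well understood. Fredman \cite{fredman} sorts any family $\Gamma$ of orders with $\log|\Gamma|+2n$ comparisons, and Moran and Yehudayoff \cite{my} give the corresponding entropy bound for any distribution. For the linear extensions of a partial order the additive term can be removed \cite{ks}, even in polynomial time \cite{kk,cfjjm,hhirtt}. For online search, Blum, Chawla and Kalai \cite{bck} use a prior to match the best offline binary search tree (BST) within a constant factor, when only comparisons are charged. The algorithms for general priors choose each comparison using the outcomes of all earlier ones.

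\subsection*{Parallel sorting and searching}

If the prior is ignored, $O(\log n)$ rounds and $O(n\log n)$ comparisons suffice for sorting \cite{aks,cole}, and this many comparisons cannot be made to work in $o(\log n)$ rounds \cite{aa}.

Distribution-sensitive parallel algorithms have been found one bound at a time. Levcopoulos and Petersson \cite{lp} adapt to the number of inversions. Agrawal, Gilbert and Lim \cite{agl} give a multiset sort with entropy-bounded work and $O((\log n)^2)$ span, and a map with the working-set bound. Gilbert and Lim \cite{gl} treat finger search. The broadest result we know is by Blelloch and Dobson \cite{bd}, who sort in polylogarithmic span with a number of comparisons within an $O(\log\log n)$ factor of the optimal BST cost.

For a general prior we know of no earlier way to keep the sequential number of comparisons in polylogarithmically many rounds. It is not obvious that one exists. For instance, the related task of sampling from a general distribution, given its conditional marginals, needs polynomially many rounds \cite{agr}.

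\subsection*{Segments and pipelining}

Our approach comes from the parallel working-set map of \cite{agl}. Its authors observe that a sequential structure pays only once for repeated accesses to an item, so a batch must be rid of its duplicates before the expensive searching is done. They arrange the search as a chain of growing \textbf{segments}, localize the interaction between segments, and \textbf{pipeline} the chain. We apply this design to the batch itself, and use it to remove arbitrary redundancy among the items. Duplicates are the special case in which one value predicts another by being equal to it.

Some other ingredients are borrowed too. Averaging the predictions made along a random sequence is the progressive mixture rule of Barron \cite{barron} and Catoni \cite{catoni}. Geometrically growing batches in random order are standard in parallel incremental algorithms \cite{bgss}, and related entropy arguments are used to schedule parallel decoding \cite{ccl}. Staggering the stages of a sort goes back to Cole \cite{cole}. What we add is an exchange argument that remains valid inside the pipeline, where every segment has only partial answers.

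\subsection*{Our goals}

We ask whether the information bound can be met in $O(\log n)$ rounds, for every prior and on every input. We show that it can. Our results are in Valiant's model \cite{valiant}, which counts comparisons and rounds. Unlike the special-purpose algorithms above, ours are not work-efficient in general.

\section{Main Results}

An input to sorting is a weak order on $n$ elements, so ties are allowed.

\begin{thm}[Sorting Performance]\label{thm:sort}
For every prior $\mu$ on weak orders of $n$ elements and every $\e\in(0,1]$, there is a randomized algorithm that always sorts correctly within $O(\e^{-1}\log n)$ rounds, and whose expected number of comparisons on each input $\pi$ is at most
\[(1+\e)\cdot K_\mu(\pi)+O(n/\e).\]
\end{thm}

The expectation is over the algorithm's coins only, and the implicit constants are absolute. The uniform prior on $\Gamma$ gives Fredman's bound up to the factor $1+\e$ and the constant in the linear term. The theorem is derived from the following one.

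\begin{thm}[Search Performance]\label{thm:search}
For every prior $\mu$ on batch search instances and every $\e\in(0,1]$, there is a randomized algorithm that always finds $x$ within $O(L/\e)$ rounds, and whose expected number of questions on each input $x$ is at most
\[(1+\e)\cdot K+O\left(\frac{b+\min(K,L)}{\e}\right),\qquad\text{where }K=K_\mu(x).\]
\end{thm}

With $\e=1$ this is $O(b+K)$ questions in $O(L)$ rounds. So the whole batch takes as many rounds as one binary search, up to a constant factor, however its values depend on one another. For constant $\e$ neither round bound can be improved (Appendix~\ref{app:lower}).

Section~\ref{sec:apps} deduces the following. Every sequential comparison sort and every online search algorithm can be parallelized. Sorting and searching can be done in parallel with $O(\OPT+n)$ comparisons, where $\OPT$ is the optimal offline BST cost, which removes the $O(\log\log n)$ factor from the comparison bound of \cite{bd}. And a partial order with $e(P)$ linear extensions can be sorted with $O(\log e(P))$ comparisons in $O(\log n)$ rounds.

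\section{Central Ideas}

A sequential algorithm can search for each item using its distribution conditioned on the items already found. By the chain rule this takes $K+O(b)$ questions. If we instead search for all items at once using their marginal distributions, then \emph{\textbf{we pay many times for the same information}}. When all $b$ values equal one random number, $K=L$ but we ask about $bL$ questions.

The first step is to \emph{\textbf{place the items at random into segments of growing size}}, and let each segment learn from the one before it. An item $e$ in one segment is exchangeable with an item in the previous segment. So we can search for $e$ using the prediction that the sequential algorithm would have made had $e$ occupied that earlier place. This prediction does not need the values of the other items in the segment of $e$, so they can all be searched for together. The cost of a segment is then charged to the \emph{sequential} cost of the previous segment, and the sequential costs sum to $K$.

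The first segment can have about $b/L^2$ items, since that many binary searches are affordable. This leaves $O(\log L)$ segments when $\e$ is constant. But each may contain an expensive item that holds up the next segment, giving $\Theta(L\log L)$ rounds.

To remove the extra factor we \emph{\textbf{pipeline the segments}}. Each segment finds its values a \textbf{chunk} of bits at a time, running slightly behind the previous one. A chunk costs $\Omega(1)$ questions per item even if it was predicted perfectly, so large segments need long chunks. A segment must also lag by about one chunk, so most chunks need to be short. We satisfy both by \emph{\textbf{doubling the chunk length whenever the segment size quadruples}}, which makes both totals geometric series.

Finally, the pipeline no longer learns the values item by item, so it cannot be compared with the original sequential algorithm. We instead give each bit a \textbf{deadline}, and compare with a sequential algorithm that learns the bits in order of deadline.

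\section{Parallel Computation Model}

An algorithm proceeds in \textbf{rounds}. In each round it chooses a set of comparisons (or questions), based on its coins and all earlier answers, and receives all their answers. A comparison returns $<$, $=$ or $>$. The algorithm knows the prior. It must be correct even on inputs of probability zero, for which we promise only the bound on rounds. Scaling up a prior only decreases surprisals, so we assume that priors sum to $1$.

Take a sorted list with $u$ distinct values, called \textbf{pivots}. The \textbf{position} of an element in the list is $2i-1$ if it equals the $i$-th pivot, and $2i$ if it is greater than exactly $i$ pivots and equals none. In the latter case it lies in an \textbf{open gap}. One comparison decides whether a position is less than a given number. Hence finding the positions of several elements, each in a sorted list of its own, is an instance of batch search.

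We use the fact that $n$ elements can be sorted deterministically with $O(n\log n)$ comparisons in $O(\log n)$ rounds \cite{aks,cole}. We call this the \textbf{standard sort}. Ties are broken by index, and then detected by comparing neighbours.

\section{Sequential Search}

We need two simple lemmas. The first is the alphabetic code of Gilbert and Moore \cite{gm}, mixed with the uniform distribution.

\begin{lem}[Biased Search Lemma]\label{lem:biased}
Given any distribution $Q$ on the $c$-bit integers, where $c\ge1$, we can find a hidden $c$-bit integer $z$ with at most $\min(\log(1/Q(z)),c)+3\le4c$ questions.
\end{lem}
\begin{proof}
Let $Q'(y)=\frac12Q(y)+2^{-c-1}$ and $m(y)=\sum_{y'<y}Q'(y')+\frac12Q'(y)$. Since $m$ is increasing, one question compares $m(z)$ with any given number. Bisect $[0,1)$ to find the binary digits of $m(z)$, and stop when the current interval contains only one of the points $m(y)$. Every other such point is more than $\frac12Q'(z)$ away from $m(z)$, so we stop within $\lceil\log(2/Q'(z))\rceil$ questions. The bound follows from $Q'(z)\ge\frac12\max(Q(z),2^{-c})$.
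\end{proof}

We shall keep the items in \textbf{slots} $1,\dots,b$. A \textbf{placement} $\sigma$ is a bijection from slots to items. A \textbf{cell} is a pair $(p,r)$ with $p$ a slot and $r\in[1..L]$. Under $\sigma$, this cell holds the $r$-th most significant bit of $x_{\sigma(p)}$.

\begin{defn}[Reference Loss]
Fix a total order $\prec$ on the cells and an input $x$ with $\mu(x)>0$. Let $y$ be drawn from $\mu$. The \textbf{reference loss} of the cell $(p,r)$ under $\sigma$ is
\[\lambda_\sigma(p,r)=-\log\Pr\big[\,y\text{ agrees with }x\text{ in }(p,r)\ \big|\ y\text{ agrees with }x\text{ in every cell}\prec(p,r)\,\big].\]
\end{defn}

\begin{lem}[Reference Cost Lemma]\label{lem:chain}
The reference losses are non-negative, and under every placement they sum to $K_\mu(x)$.
\end{lem}
\begin{proof}
The product of the conditional probabilities over all cells is $\Pr[y=x]=\mu(x)$.
\end{proof}

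\section{Pipelined Parallel Search}\label{sec:search}

In this section we prove Theorem~\ref{thm:search}. By adding leading zeros we may assume that $L$ is a power of $2$. Let $h=\lceil1/\e\rceil$ and $g=4h$.

\subsection{Description of the search}

Define the capacities
\[s_0=h+\lceil b/L^2\rceil,\qquad s_k=s_{k-1}+\lfloor s_{k-1}/h\rfloor,\]
and let $l$ be the least index with $s_0+\dots+s_l\ge b$. Divide the slots into consecutive segments $S[0..l]$, where $S[k]$ has $s_k$ slots, except that $S[l]$ may have fewer. For $k\in[1..l]$ define the \textbf{chunk length} $c_k$ and the \textbf{lag} $d_k$ by
\[c_k=L/2^{\lfloor(l-k)/g\rfloor},\qquad d_k=d_{k-1}+2c_k,\qquad d_0=0.\]
Lemma~\ref{lem:segments} shows that $c_k$ is an integer dividing $L$. The \textbf{deadline} of a cell $(p,r)$ with $p\in S[k]$ is $r+d_k$. Let $\prec$ order the cells by deadline, breaking ties by slot. None of this depends on the placement.

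\[\text{batch}\xrightarrow{\ \text{random placement}\ }\boxed{S[0]}\xrightarrow{\ \text{lag }2c_1\ }\boxed{S[1]}\xrightarrow{\ \text{lag }2c_2\ }\cdots\xrightarrow{\ \text{lag }2c_l\ }\boxed{S[l]}\]

The algorithm is as follows, where a \textbf{tick} is $4$ rounds.
\begin{enumerate}
\item Choose a uniformly random placement $\sigma$.
\item Find all the items in $S[0]$ in parallel, applying Lemma~\ref{lem:biased} to each with its marginal distribution under $\mu$. Then start a clock at time $0$, measured in ticks.
\item For each $k\in[1..l]$, each slot $q\in S[k]$ and each $a\in\{0,c_k,\dots,L-c_k\}$, perform a \textbf{chunk search} starting at time
\[t=a+c_k+d_{k-1}.\]
It finds bits $a+1,\dots,a+c_k$ of the item $\sigma(q)$, by applying Lemma~\ref{lem:biased} to the distribution $Q$ defined next.
\end{enumerate}

Consider such a chunk search, and write its possible outcomes as bit strings $z=z_{a+1}\dots z_{a+c_k}$. For each slot $p\in S[k-1]$, let $\tau_p$ be the placement obtained from $\sigma$ by exchanging the items in slots $p$ and $q$. Define
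\[Q_p(z)=\prod_{r=a+1}^{a+c_k}\Pr_{y\sim\mu}\big[\text{under }\tau_p,\text{ the cell }(p,r)\text{ of }y\text{ holds }z_r\ \big|\ C_r\big].\]
Here $C_r$ is the event that, under $\tau_p$, the cells $(p,a+1),\dots,(p,r-1)$ of $y$ hold $z_{a+1},\dots,z_{r-1}$, and $y$ agrees with $x$ in every other cell $\prec(p,r)$. If $C_r$ has probability zero, we take the factor to be $\frac12$. Finally let
\[Q=\frac1{s_{k-1}}\sum_{p\in S[k-1]}Q_p.\]
The event $C_r$ depends on $z$ only through the bits before $z_r$. Summing out the bits from last to first therefore shows that each $Q_p$ is a distribution, and so $Q$ is too.

\subsection{Analysis of the search}

We begin with the two geometric series.

\begin{lem}[Segment Bounds]\label{lem:segments}
We have $s_k\le(1+\e)s_{k-1}$ for all $k\ge1$. Each $c_k$ is an integer dividing $L$. Also $d_l\le4gL$, and there are at most $4gb$ chunk searches.
\end{lem}
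\begin{proof}
The first claim holds because $1/h\le\e$. The others are trivial if $l=0$, so let $l\ge1$.

Since $s_{k-1}\ge h$, we have $\lfloor s_{k-1}/h\rfloor\ge s_{k-1}/(2h)$. Thus $s_{k+g}\ge(1+\frac1{2h})^{4h}s_k\ge(\frac32)^4s_k\ge4s_k$. By the choice of $l$ we have $s_{l-1}<b\le L^2s_0$, which gives $4^{\lfloor(l-1)/g\rfloor}\le L^2$. Hence each $c_k$ is a power of $2$ between $1$ and $L$.

Each value $j=\lfloor(l-k)/g\rfloor$ arises from at most $g$ indices $k$, and for these $c_k=L/2^j$ and $s_k\le s_l/4^j$. Therefore $d_l\le2g\sum_{j\ge0}L/2^j=4gL$. The number of chunk searches is at most
\[\sum_{k=1}^{l}s_k\cdot\frac L{c_k}\le g\sum_{j\ge0}\frac{s_l}{4^j}\cdot2^j=2g\,s_l\le4g\,s_{l-1}\le4gb.\qedhere\]
\end{proof}

Next we check that the algorithm uses only information that it already has.

\begin{lem}[Deadline Invariant]\label{lem:deadline}
At every time $t\ge0$, the content under $\sigma$ of each cell with deadline at most $t$ is known. Every chunk search can be carried out as specified, and it ends by time $a+d_k$.
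\end{lem}
\begin{proof}
We use induction on time. The cells of $S[0]$ are known from time $0$. Consider a chunk search for $q\in S[k]$ starting at time $t=a+c_k+d_{k-1}$, and assume that the claims hold up to that time.

The previous chunk search for $q$, if there is one, ended by time $(a-c_k)+d_k=t$. So the first $a$ bits of the item $\sigma(q)$ are known. Any threshold question about its next $c_k$ bits can therefore be answered by one question about its value.

Now take any $p\in S[k-1]$ and $r\in[a+1..a+c_k]$. Every cell $(p',r')\prec(p,r)$ has deadline at most $r+d_{k-1}\le t$. We need its content under $\tau_p$, unless that content is supplied by $z$. There are three cases.
\begin{itemize}
\item If $p'\notin\{p,q\}$, the content is the same as under $\sigma$, and is known by the invariant.
\item If $p'=q$, the content is bit $r'$ of the item $\sigma(p)$. Under $\sigma$ this bit is in the cell $(p,r')$, whose deadline is $r'+d_{k-1}<r'+d_k\le t$. So it is known.
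\item If $p'=p$, then $r'<r$ and the content is bit $r'$ of the item $\sigma(q)$. This is known if $r'\le a$, and is supplied by $z$ otherwise.
\end{itemize}
Thus $Q$ can be computed at time $t$. By Lemma~\ref{lem:biased} the search takes at most $4c_k$ rounds, so it ends by time $t+c_k=a+d_k$. This is earlier than the deadline of every cell that it finds.
\end{proof}

We now come to the \emph{key lemma}. Fix an input $x$ with $\mu(x)>0$, and let
\[\Lambda_k=\mathbf E_\sigma\Big[\sum_{p\in S[k]}\sum_{r=1}^L\lambda_\sigma(p,r)\Big].\]
By Lemma~\ref{lem:chain}, each $\Lambda_k$ is non-negative and $\sum_k\Lambda_k=K$.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
For $k\ge1$, the chunk searches of $S[k]$ ask at most $(1+\e)\Lambda_{k-1}+3s_kL/c_k$ questions in expectation.
\end{lem}
\begin{proof}
Take a slot $q\in S[k]$ and one of its chunk searches, and let $z$ be the true outcome. Under $\tau_p$ the slot $p$ holds the item $\sigma(q)$. So for this $z$, the event $C_r$ says exactly that $y$ agrees with $x$ under $\tau_p$ in every cell $\prec(p,r)$. Hence
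\[-\log Q_p(z)=\sum_{r=a+1}^{a+c_k}\lambda_{\tau_p}(p,r).\]
By convexity, $-\log Q(z)$ is at most the average of $-\log Q_p(z)$ over $p\in S[k-1]$. Applying Lemma~\ref{lem:biased} and summing over the chunks, the number of questions for slot $q$ is at most
\[\frac{3L}{c_k}+\frac1{s_{k-1}}\sum_{p\in S[k-1]}\sum_{r=1}^L\lambda_{\tau_p}(p,r).\]
For fixed $p$ and $q$, the placement $\tau_p$ is uniformly random because $\sigma$ is. So the second term has expectation $\Lambda_{k-1}/s_{k-1}$. Summing over the at most $s_k\le(1+\e)s_{k-1}$ slots of $S[k]$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
The searches in $S[0]$ take at most $L+3$ rounds. By Lemmas~\ref{lem:segments} and~\ref{lem:deadline}, all other values are found within $L+d_l=O(L/\e)$ ticks.

The marginal probability of each value $x_i$ is at least $\mu(x)$. So the number of questions asked in $S[0]$ is at most
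\[s_0\cdot(\min(K,L)+3)\le(h+1)(\min(K,L)+3)+\frac b{L^2}(L+3)=O\left(\frac{b+\min(K,L)}\e\right).\]
By Lemmas~\ref{lem:segments} and~\ref{lem:exchange}, the other segments ask at most $(1+\e)K+12gb$ questions in expectation.
\end{proof}

\section{Parallel Sorting}

We sort by inserting batches of doubling size. If each insertion searched the whole sorted list, it would take $\Theta(\log n)$ rounds. So we first confine all the elements to short ranges by a single batch search.

\subsection{Description of the sort}

Assume that $n\ge4$. Let $R=\lceil\log\log n\rceil$ and $M=\lceil4(\log n)^2\rceil$. Shuffle the elements uniformly at random, and for $j\in[0..R]$ let $P_j$ be the set of the first $\lceil n/2^{R-j}\rceil$ of them.
\begin{enumerate}
\item Sort $P_0$ by the standard sort.
\item Use batch search to find the positions in $P_0$ of all other elements. Call the elements in one open gap of $P_0$ a \textbf{bucket}. An element that equals a pivot needs no further comparisons.
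\item If some bucket has more than $M$ elements, run the standard sort on the whole input and stop.
\item For $j=0,\dots,R-1$, with $P_j$ already sorted, do the following to sort $P_{j+1}$.
\begin{enumerate}
\item Use batch search to find, for each element of $P_{j+1}\setminus P_j$ that is in a bucket, its position among the elements of $P_j$ in that bucket.
\item In one round, compare all pairs of elements of $P_{j+1}\setminus P_j$ that lie in the same open gap of $P_j$.
\end{enumerate}
\end{enumerate}

Each batch search uses Theorem~\ref{thm:search} with fresh coins. Its prior is chosen as follows. Let $E$ be the set of weak orders that agree with the input on the set sorted so far and on all positions found so far. Every order in $E$ determines a vector of positions for this search. The prior is the distribution of that vector when the order is drawn from $\mu$ conditioned on $E$. If $\mu(E)=0$, any prior will do.

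\subsection{Analysis of the sort}

\begin{lem}[Total Surprisal]\label{lem:total}
For every shuffle and every input $\pi$ with $\mu(\pi)>0$, the surprisals of the batch searches sum to at most $K_\mu(\pi)$.
\end{lem}
\begin{proof}
Let $E_i$ be the set $E$ for the $i$-th search, and let $E_i'\subseteq E_i$ consist of the orders giving the same vector of positions as $\pi$. The surprisal of that search is $\log(\mu(E_i)/\mu(E_i'))$. We have $E_{i+1}\subseteq E_i'$, and all these sets contain $\pi$. So the sum telescopes to at most $\log(1/\mu(\pi))$.
\end{proof}

\begin{lem}[Gap Bounds]\label{lem:gaps}
On every input, step 3 runs the standard sort with probability at most $1/n$, and step 4(b) makes $O(n)$ comparisons in total in expectation.
\end{lem}
\begin{proof}
List the elements in sorted order, breaking ties by index. An oversized bucket contains $M$ consecutive elements, none of them in $P_0$. Since $|P_0|\ge n/(2\log n)$, a given set of $M$ elements avoids $P_0$ with probability at most $e^{-M/(2\log n)}\le n^{-2}$. The first claim follows by a union bound.

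For the second, condition on the set $P_{j+1}$ and list it in sorted order. The set $P_j$ is a uniformly random subset of it containing at least half its elements. Two elements $i$ places apart lie in the same open gap of $P_j$ only if they and everything between them avoid $P_j$. This has probability at most $2^{-(i+1)}$. So the expected number of compared pairs is at most $\frac12|P_{j+1}|$, and these bounds sum to $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
The algorithm is correct because $P_R$ contains all the elements. Steps 1 and 3 take $O(\log n)$ rounds. In step 2 the positions have $O(\log n)$ bits, and in step 4(a) they have $O(\log M)$ bits. So the number of rounds is always $O((\log n+R\log M)/\e)=O(\e^{-1}\log n)$.

Step 1 makes $O(n)$ comparisons, since $|P_0|\le n/\log n+1$. By Lemma~\ref{lem:gaps}, steps 3 and 4(b) make $O(n)$ in expectation. Now condition on the shuffle, which fixes every batch search instance and its prior. The batch sizes sum to $O(n)$, and so do the bit lengths. By Theorem~\ref{thm:search} and Lemma~\ref{lem:total}, the searches make at most $(1+\e)K_\mu(\pi)+O(n/\e)$ comparisons in expectation.
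\end{proof}

\begin{rem}
If the input is itself drawn from $\mu$, we may fix the best choice of coins. This gives a deterministic algorithm with $O(\e^{-1}\log n)$ rounds and on average $(1+\e)H(\mu)+O(n/\e)$ comparisons, where $H(\mu)$ is the entropy of $\mu$.
\end{rem}

\section{Applications}\label{sec:apps}

Each application is a choice of prior.

\begin{cor}[Parallelizing Any Sort]
Let $A$ be any algorithm, possibly randomized, that always sorts $n$ distinct elements correctly and makes $T(\pi)$ expected comparisons on input $\pi$. Then there is an algorithm with $O(\e^{-1}\log n)$ rounds that makes at most $(1+\e)T(\pi)+O(n/\e)$ expected comparisons on every such input. If $A$ also handles ties, the same holds for all weak orders with $T(\pi)$ replaced by $T(\pi)\log3$.
\end{cor}
\begin{proof}
Let $T_\rho(\pi)$ be the number of comparisons when $A$ has coins $\rho$. For fixed $\rho$, different orders reach different leaves of a binary decision tree, so $\sum_\pi2^{-T_\rho(\pi)}\le1$. Thus $\mu(\pi)=\mathbf E_\rho[2^{-T_\rho(\pi)}]$ is a prior, and $K_\mu(\pi)\le T(\pi)$ by convexity. With ties the tree is ternary, and we use base $3$.
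\end{proof}

Since $T(\pi)\ge n-1$, the overhead is a constant factor on every input. This covers every measure of presortedness for which a sequential algorithm exists, as well as the multiset entropy bound.

\begin{cor}[Sorting Under Partial Information]\label{cor:poset}
Given a partial order $P$ on $n$ elements with $e(P)$ linear extensions, an unknown linear extension can be found in $O(\log n)$ rounds with $O(\log e(P))$ expected comparisons.
\end{cor}
\begin{proof}
As in \cite{hhirtt}, we set aside a longest chain $C$. Let $k=n-|C|$. Grouping the elements by height gives $|C|$ antichains, say of sizes $a_i$, and so $e(P)\ge\prod_ia_i!\ge\prod_i2^{a_i-1}=2^k$.

Let $\mu$ be uniform on the linear extensions. Sort the $k$ elements outside $C$ using the prior induced by $\mu$. Then find their positions in $C$ by batch search, using $\mu$ conditioned on their order. The two surprisals sum to $\log e(P)$. With $\e=1$ the total cost is $O(k+\log e(P))=O(\log e(P))$.
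\end{proof}

We now turn to online search in a fixed sorted set of $n$ keys. Searches arrive in batches, each with a given internal order, and a batch must be answered before the next one arrives. Let $X$ be the resulting sequence of $m$ positions.

\begin{lem}[Online Batch Search]\label{lem:online}
Take any random process that generates an infinite sequence of positions, and let $\nu(X)$ be the probability that the sequence begins with $X$. Then each batch can be answered in $O(\log n)$ rounds, with $O(m+\log(1/\nu(X)))$ expected comparisons in total.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:search} with $\e=1$ to each batch, using the distribution of the process conditioned on the earlier batches. The surprisals sum to $\log(1/\nu(X))$.
\end{proof}

\begin{cor}[Parallelizing Any Dictionary]
Let $D$ be a deterministic online algorithm that locates each searched element by comparing it with the keys, and makes $T(X)$ comparisons on $X$. Then each batch can be answered in $O(\log n)$ rounds, with $O(m+T(X))$ expected comparisons in total.
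\end{cor}
\begin{proof}
We may assume that $D$ never makes a comparison whose outcome is already implied. Run $D$ forever, answering each comparison uniformly at random among its possible outcomes. This generates a sequence of positions with $\nu(X)\ge3^{-T(X)}$.
\end{proof}

For example, $D$ may be a splay tree \cite{splay}. We can also compete with offline trees. In the BST model, each search starts with a pointer at the root. At unit cost the algorithm may move the pointer to a child or parent, rotate the current node with its parent, or report the current key, which ends the search. Let $\OPT(X)$ be the least cost of reporting the sequence of keys $X$, starting from any tree.

\begin{cor}[Parallel Dynamic Search Optimality]
A sequence $X$ of successful searches can be served online in $O(\log n)$ rounds per batch, with $O(\OPT(X)+n)$ expected comparisons in total. Also, $n$ distinct elements whose sequence of ranks is $X$ can be sorted in $O(\log n)$ rounds with $O(\OPT(X))$ expected comparisons.
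\end{cor}
\begin{proof}
We use the encoding idea of \cite{bck}. Start from a uniformly random one of the at most $4^n$ BSTs on the keys. Repeatedly perform one of the five unit-cost actions, chosen uniformly, where an impossible action does nothing. The reported keys form an infinite sequence almost surely, and $\nu(X)\ge4^{-n}\,5^{-\OPT(X)}$. Since $m\le\OPT(X)$, the first claim follows from Lemma~\ref{lem:online}. For the second, $\nu$ restricted to permutations is a prior, and $n\le\OPT(X)$, so Theorem~\ref{thm:sort} applies.
\end{proof}

\section{Local Computation}

For an arbitrary prior, computing $Q$ may take exponential time. But the only quantities needed are the conditional probabilities of single bits, and in sorting each condition is a conjunction of comparison outcomes.

\begin{thm}[Polynomial-Time Sorting]
Suppose that in polynomial time we can sample from $\mu$, conditioned on any conjunction of comparison outcomes of positive probability, to within any inverse-polynomial total variation distance. Then the algorithm of Theorem~\ref{thm:sort} can be run in time polynomial in $n$ and $1/\e$.
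\end{thm}
\begin{proof}
Each table $Q_p$ has at most $2^L=n^{O(1)}$ entries. Write the marginals used for $S[0]$ as products of bit probabilities too. Estimate each bit probability $\beta$ by a sample frequency $\hat\beta$, cutting off the sampler at its time bound. With polynomially many samples, $|\hat\beta-\beta|\le1/L$ holds for all conditions of positive probability, except with probability $n^{-2}$.

Use $(\hat\beta+1/L)/(1+2/L)$ in place of $\beta$. The two values for a bit still sum to $1$, and each is at least $\beta/(1+2/L)$. So each use of Lemma~\ref{lem:biased} costs at most $L\log(1+2/L)\le3$ extra questions, which is absorbed by the additive term. If the estimates fail, the bound on rounds still holds and a batch search asks $O(bL)$ questions, which adds only $O(1)$ per batch search to the expectation.
\end{proof}

Linear extensions of a partial order can be sampled almost uniformly in polynomial time \cite{bubley}, and conditioning on comparisons just adds relations to the order. The same argument therefore makes both stages of Corollary~\ref{cor:poset} run in polynomial time.

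\section{Conclusions}

For sorting and for batch search, logarithmically many rounds are enough to meet the information bound of any prior. The segments let a batch pay only once for what its items have in common, and the pipeline lets it do so in the time of a single search.

Two questions remain. Our guarantee on individual inputs uses randomization, and we do not know whether a deterministic algorithm can match it. Also, we do not know how to evaluate the prior for offline BSTs efficiently. Our results therefore bound comparisons only, and do not resolve the dynamic optimality conjecture, which also charges for rotations.

\appendix
\section{Appendix: Lower Bounds on Rounds}\label{app:lower}

\begin{thm}[Search Round Bound]
Let $\mu$ be uniform, so that $K=bL$, and let $C\ge1$. An algorithm that always finds $x$ within $R$ rounds, and asks at most $CbL$ questions on average, has $R=\Omega(L/\log(2C))$.
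\end{thm}
\begin{proof}
Let $q_{i,t}$ be the number of questions about item $i$ in round $t$. Given the coins and the earlier answers, their answers can take at most $q_{i,t}+1$ joint values. The answers and coins determine $x$. So by the chain rule for entropy and the concavity of the logarithm,
\[bL\le\sum_{i,t}\mathbf E[\log(1+q_{i,t})]\le bR\cdot\log(1+CL/R).\]
Thus $u=L/R$ satisfies $2^u\le1+Cu$, which gives $u=O(\log(2C))$.
\end{proof}

For sorting, Alon and Azar \cite{aa} proved that any algorithm, deterministic or randomized, that sorts $n$ elements in $R\le\log n$ rounds makes $\Omega(R\cdot n^{1+1/R})$ comparisons on average over all orders. For the uniform prior and constant $\e$, Theorem~\ref{thm:sort} allows $O(n\log n)$ comparisons, which forces $R=\Omega(\log n)$.

\begin{thebibliography}{99}
\bibitem{agl} K. Agrawal, S. Gilbert and W. Q. Lim. Parallel working-set search structures. SPAA 2018.
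\bibitem{aks} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 1983.
\bibitem{aa} N. Alon and Y. Azar. The average complexity of deterministic and randomized parallel comparison-sorting algorithms. \emph{SIAM J. Comput.}, 1988.
\bibitem{agr} N. Anari, R. Gao and A. Rubinstein. Parallel sampling via counting. STOC 2024.
\bibitem{barron} A. R. Barron. Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}, Springer, 1987.
\bibitem{bd} G. E. Blelloch and M. Dobson. The geometry of tree-based sorting. ICALP 2023.
\bibitem{bgss} G. E. Blelloch, Y. Gu, J. Shun and Y. Sun. Parallelism in randomized incremental algorithms. \emph{J. ACM}, 2020.
\bibitem{bck} A. Blum, S. Chawla and A. Kalai. Static optimality and dynamic search-optimality in lists and trees. \emph{Algorithmica}, 2003.
\bibitem{bubley} R. Bubley and M. Dyer. Faster random generation of linear extensions. \emph{Discrete Math.}, 1999.
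\bibitem{cfjjm} J. Cardinal, S. Fiorini, G. Joret, R. M. Jungers and J. I. Munro. Sorting under partial information (without the ellipsoid algorithm). \emph{Combinatorica}, 2013.
\bibitem{catoni} O. Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.
\bibitem{ccl} S. Chen, K. Cong and J. Li. Optimal inference schedules for masked diffusion models. Preprint, 2025.
\bibitem{cole} R. Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 1988.
\bibitem{survey} V. Estivill-Castro and D. Wood. A survey of adaptive sorting algorithms. \emph{ACM Comput. Surv.}, 1992.
\bibitem{fredman} M. L. Fredman. How good is the information theory bound in sorting? \emph{Theoret. Comput. Sci.}, 1976.
\bibitem{gm} E. N. Gilbert and E. F. Moore. Variable-length binary encodings. \emph{Bell Syst. Tech. J.}, 1959.
\bibitem{gl} S. Gilbert and W. Q. Lim. Parallel finger search structures. DISC 2019. arXiv:1908.02741.
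\bibitem{hhirtt} B. Haeupler, R. Hlad\'ik, J. Iacono, V. Rozho\v{n}, R. E. Tarjan and J. T\v{e}tek. Fast and simple sorting using partial information. SODA 2025.
\bibitem{kk} J. Kahn and J. H. Kim. Entropy and sorting. \emph{J. Comput. Syst. Sci.}, 1995.
\bibitem{ks} J. Kahn and M. Saks. Balancing poset extensions. \emph{Order}, 1984.
\bibitem{lp} C. Levcopoulos and O. Petersson. Exploiting few inversions when sorting: sequential and parallel algorithms. \emph{Theoret. Comput. Sci.}, 1996.
\bibitem{my} S. Moran and A. Yehudayoff. A note on average-case sorting. \emph{Order}, 2016.
\bibitem{splay} D. D. Sleator and R. E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM}, 1985.
\bibitem{valiant} L. G. Valiant. Parallelism in comparison problems. \emph{SIAM J. Comput.}, 1975.
\end{thebibliography}
\end{document}
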